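\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[scale=0.75,hcentering]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tens}[1]{\boldsymbol{#1}}
\newcommand{\matr}[1]{\mathbf{#1}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\codim}{\operatorname{codim}}
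\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\va}{\tens{a}}\newcommand{\vb}{\tens{b}}
\newcommand{\vc}{\tens{c}}\newcommand{\ve}{\tens{e}}
\newcommand{\vf}{\tens{f}}\newcommand{\vh}{\tens{h}}
\newcommand{\vp}{\tens{p}}\newcommand{\vu}{\tens{u}}
\newcommand{\vv}{\tens{v}}\newcommand{\vw}{\tens{w}}
\newcommand{\vx}{\tens{x}}\newcommand{\vy}{\tens{y}}
\newcommand{\vz}{\tens{z}}
\newcommand{\tF}{\tens{F}}\newcommand{\tG}{\tens{G}}
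\newcommand{\tH}{\tens{H}}\newcommand{\tP}{\tens{P}}
\newcommand{\tT}{\tens{T}}\newcommand{\tV}{\tens{V}}
\newcommand{\mM}{\matr{M}}\newcommand{\mQ}{\matr{Q}}
\newcommand{\mS}{\matr{S}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[The Comon Rank Gap Can Grow Quadratically]
{The Comon Rank Gap of a Third-Order Symmetric Tensor Can Grow Quadratically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symmetric tensor, CP rank, Waring rank, Comon rank gap, direct sum,
Kneser's theorem, generic projection}

\begin{document}
\begin{abstract}
The Comon rank gap measures how far the symmetric rank of a symmetric tensor
exceeds its CP rank. We show that, for every $k$, the direct sum of $k$ copies
of Lovitz's $27$-dimensional tensor has CP rank $55k$ and symmetric rank $56k$
over $\RR$ and $\CC$. This was known for $k\le3$. Generic projections of these
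sums are cubic tensors in dimension $n$ with gap at least $10^{-11}n^2$, which
is optimal up to the constant. We also show that the gap is unbounded in every
order $d\ge3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\FF\in\{\RR,\CC\}$, and let $\tT\in\Sym^d(\cU)$ with $d\ge3$. The CP rank
$r_\FF(\tT)$ is the least number of simple tensors with sum $\tT$. The
symmetric rank $s_\FF(\tT)$ is the least number of $d$th powers whose span
contains $\tT$. Following \cite{Li}, we call
\[
\Delta_\FF(\tT)\eqdef s_\FF(\tT)-r_\FF(\tT)\ge0
\]
the \emph{Comon rank gap}. \emph{Comon's conjecture} \cite{CGLM} predicts that
it always vanishes. It does vanish when the CP rank is at most the order
\cite{ZHQ}, when the CP rank exceeds the flattening rank by at most one
\cite{Friedland}, and for complex cubic surfaces \cite{Seigal}.

The known counterexamples rest on Shitov's method of symmetric adjoining
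\cite{Shitov18}. The original example was flawed \cite{Draisma}, but the method
has since produced counterexamples of order three \cite{Shitov24,Lovitz} and
real counterexamples of orders four and six \cite{Shitov20,WS}. Further examples
of Shitov, of order four over $\CC$ and of every even order $d\ge4$ over $\RR$,
are listed in \cite[Table~1]{Lovitz}. The smallest example in that list is
Lovitz's tensor $\tT_0\in\Sym^3(\QQ^{27})$, which has
\[
r_\FF(\tT_0)=55,\qquad s_\FF(\tT_0)=56,\qquad \FF\in\{\RR,\CC\}.
\]
Shitov asked whether the gap can exceed one and suggested looking at direct
sums \cite[Section~6]{Shitov18}. Li \cite[Theorem~1.1]{Li} proved that two and
three copies of $\tT_0$ have gaps two and three, and asked whether the gap is
unbounded \cite[Open Problem~7.1]{Li}. To our knowledge, no gap larger than
three has been established. In the opposite direction, a real cubic tensor in
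dimension $n$ has gap at most $(n^2+n+6)/4$ \cite[Proposition~3.6]{LiUpper}.
This leaves the following question:
\begin{equation}\label{eq:question}
\textit{How fast can $\Delta_\FF(\tT)$ grow with the dimension?}
\end{equation}

We answer \eqref{eq:question} for cubic tensors, up to a constant factor. Our
first theorem extends Li's result to any number of copies and solves the open
problem.

\begin{theorem}[Cubic tensors with any prescribed gap]\label{thm:copies}
Put $\tV_k\eqdef\tT_0^{\oplus k}$, a concise rational tensor in dimension
$27k$. For every $k\ge1$ and $\FF\in\{\RR,\CC\}$, we have
\[
r_\FF(\tV_k)=55k,\qquad s_\FF(\tV_k)=56k,\qquad \Delta_\FF(\tV_k)=k.
\]
\end{theorem}

These gaps are linear in the dimension. However, most of the gap survives a
generic projection of $\tV_k$ to dimension $O(\sqrt k)$, and this yields the
exact order of growth.

\begin{theorem}[Quadratic growth]\label{thm:quadratic}
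For every $n\ge27$ and $\FF\in\{\RR,\CC\}$, we have
\[
10^{-11}\,n^2\ \le\ \max_{\tT\in\Sym^3(\FF^n)}\Delta_\FF(\tT)\ \le\ 2n^2.
\]
The lower bound is witnessed over both fields by one rational tensor.
\end{theorem}

Only the lower bound is new. The argument for Theorem~\ref{thm:copies} also
works in higher order, where we are not aware of any earlier complex
counterexample with $d\ge5$.

\begin{theorem}[Unbounded gaps in every order]\label{thm:orders}
For every $d\ge3$, there is a rational symmetric tensor $\tT$ of order $d$ such
that $\Delta_\FF(\tT^{\oplus k})\ge k$ for all $k\ge1$ and $\FF\in\{\RR,\CC\}$.
\end{theorem}

Symmetric rank is not known to be additive in any generality that covers
$\tT_0$; see \cite{LiStrassen} for the available criteria. The proof in
\cite{Li} classifies the residual tensors left by the substitution method, one
number of copies at a time. We use Kneser's theorem for coordinatewise products
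\cite{MZ} instead. In Section~\ref{sec:clusters}, it divides a symmetric
decomposition into clusters, each of which involves few variables.
Section~\ref{sec:sums} distributes these variables among the copies and proves
Theorem~\ref{thm:copies}. Section~\ref{sec:projection} proves a projection
theorem for arbitrary cubics and deduces Theorem~\ref{thm:quadratic}.
Section~\ref{sec:orders} treats higher orders.

\section{Symmetric adjoins and preliminary tools}\label{sec:prelim}
\subsection{Notation and elementary rank facts}
Neither rank increases when one linear map is applied to all factors, or when
the field is enlarged. Neither changes under an embedding into a larger space.
It therefore suffices to give rational decompositions for our upper bounds and
to prove our lower bounds over $\CC$. Unless stated otherwise, spaces are
complex and finite-dimensional, and $s\eqdef s_\CC$.

We identify $\Sym^d(\cV)$ with the forms of degree $d$ on $\cV^*$, so that
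juxtaposition is the product of polynomials. We write $\tP(\xi)$ for the value
of a form, $\tP(\xi_1,\dots,\xi_d)$ for its polarization, and
$\xi\ip\tP\eqdef\frac1d\partial_\xi\tP$ for a contraction. For dual bases
$(\vu_a)$ and $(\xi_a)$, Euler's identity reads
\begin{equation}\label{eq:euler}
\tP=\sum_a\vu_a\otimes(\xi_a\ip\tP)=\sum_a\vu_a\,(\xi_a\ip\tP).
\end{equation}
For a subspace $\cL\subseteq\Sym^{d-1}(\cV)$, let $\cV\cL$ be the span of the
products $\vy\mM$ with $\vy\in\cV$ and $\mM\in\cL$. Let $\Ess(\cL)$ be the
smallest subspace $\cW$ with $\cL\subseteq\Sym^{d-1}(\cW)$. When $d=3$, it is
the sum of the column spaces of the matrices in $\cL$.

The next fact is the complex case of \cite[Lemma~3.6(i)]{Lovitz}.

\begin{lemma}[Binary reduction]\label{lem:binary}
Let $\cL\subseteq\Sym^2(\cV)$, and suppose that $\cW\eqdef\Ess(\cL)$ is a plane.
Then every $\tH\in\Sym^3(\cW)$ lies in $\vh^3+\cW\cL$ for some $\vh\in\cW$.
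\end{lemma}
\begin{proof}
The space $\cL$ contains a matrix of rank two, since a sum of two independent
squares has rank two. Write this matrix as $\vu\vv$. Modulo $\vu^2\vv$ and
$\vu\vv^2$, we have
$\tH\equiv\alpha^3\vu^3+\beta^3\vv^3\equiv(\alpha\vu+\beta\vv)^3$ for some
$\alpha,\beta\in\CC$.
\end{proof}

\subsection{Symmetric adjoining and its affine space}
Let $\tF\in\Sym^d(\cV)$, and let $\cK\subseteq\Sym^{d-1}(\cV)$ have basis
$\mM_1,\dots,\mM_m$. Let $\cZ$ be a new space with basis $\ve_1,\dots,\ve_m$.
The \emph{symmetric adjoin} \cite{Shitov18} of $(\tF,\cK)$ and its affine space
are
\begin{equation}\label{eq:adjoin}
\tT\eqdef\tF+d\sum_{\nu=1}^m\ve_\nu\mM_\nu\in\Sym^d(\cV\oplus\cZ),
\qquad \cA\eqdef\tF+\cV\cK.
\end{equation}
Thus $\cA$ consists of the symmetric tensors in the affine space used in
\cite{Li,Lovitz}.

\begin{definition}[Power-free pairs]
The pair $(\tF,\cK)$ is \emph{power-free} if $\cA$ contains no tensor $\vh^d$
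with $\vh\in\cV$. In particular, this requires $0\notin\cA$.
\end{definition}

We use the following facts about $\tT_0$. The first is
\cite[Theorems~1.1 and~4.2]{Lovitz}, and the second is
\cite[Proposition~3.1]{Li}.

\begin{proposition}[Imported facts]\label{prop:imported}\leavevmode
\begin{enumerate}
\item The tensor $\tT_0$ is the adjoin of a power-free pair with $d=3$,
$\dim\cV=9$ and $m=18$. It has rational CP and symmetric decompositions of
lengths $55$ and $56$, respectively.
\item For every $k\ge1$, the tensor $\tV_k$ is concise and has CP rank $55k$
over both fields.
\end{enumerate}
\end{proposition}

All of our gaps derive from the next theorem. Its case $d=3$, $k=1$ is Lovitz's
bound \cite[Theorem~3.2]{Lovitz}.

\begin{theorem}[Additive lower bound]\label{thm:additive}
Let $d\ge3$. For $1\le j\le k$, let $\tT_j$ be the adjoin of a power-free pair
$(\tF_j,\cK_j)$ of order $d$. Then
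\[
s(\tT_1\oplus\dots\oplus\tT_k)\ge\sum_{j=1}^k(d\dim\cK_j+2).
\]
\end{theorem}

We prove it in Section~\ref{sec:sums} for $d=3$ and in
Section~\ref{sec:orders} for $d\ge4$.

\subsection{Coordinatewise products}
For a finite set $\cI$, we regard $\CC^\cI$ as an algebra under coordinatewise
multiplication. The product $\cB\cC$ of two subspaces is the span of the
products of their elements. Put $\tau(\vx)\eqdef\sum_{i\in\cI}x_i$. Since the
bilinear form $\tau(\vx\vy)$ is nondegenerate, we have
\begin{equation}\label{eq:orth}
\tau(\cB\cC)=0\ \Longrightarrow\ \dim\cB+\dim\cC\le|\cI|.
\end{equation}
The \emph{stabilizer} $\St(\cY)\eqdef\{\vx:\vx\cY\subseteq\cY\}$ of a subspace
is a unital subalgebra. Hence it consists of the vectors that are constant on
each part of some partition $\cI=\bigsqcup_q\cI_q$. The space $\cY$ is the
direct sum of its restrictions $\cY_q\subseteq\CC^{\cI_q}$, and each $\cY_q$ has
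a one-dimensional stabilizer in $\CC^{\cI_q}$; see \cite[Section~2]{MZ}.
Mirandola and Z\'emor proved the following analogue of Kneser's addition theorem
over an arbitrary field.

\begin{theorem}[Kneser's theorem {\cite[Theorem~3.3]{MZ}}]\label{thm:kneser}
For nonzero subspaces $\cB,\cC\subseteq\CC^\cI$, we have
$\dim\cB\cC\ge\dim\cB+\dim\cC-\dim\St(\cB\cC)$.
\end{theorem}

\section{The clusters of a symmetric decomposition}\label{sec:clusters}
This section concerns an arbitrary adjoin; no direct-sum structure is assumed.

\begin{proposition}[Cluster decomposition]\label{prop:clusters}
Let $\tT$ be the adjoin of $(\tF,\cK)$, with $d\ge3$. For some $p\ge0$, there
are subspaces $\cX_q\subseteq\cV$ and $\cL_q\subseteq\Sym^{d-1}(\cX_q)$, for
$0\le q\le p$, with the following properties, where $\cL\eqdef\sum_q\cL_q$.
\begin{enumerate}
\item We have $\cK\subseteq\cL$ and $\tF\in\sum_{q=0}^p\Sym^d(\cX_q)+\cV\cL$.
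\item We have $s(\tT)\ge d\dim\cL+\dim\cX_0+\sum_{q=1}^p(\dim\cX_q-1)$.
\item For $q\ge1$, we have $\cX_q=\Ess(\cL_q)\ne0$. If $d\ge4$, then
$\dim\cX_q=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\tT=\sum_{i=1}^N\vh_i^d$ with $N=s(\tT)$, and $\vh_i=\vv_i+\vz_i$ with
$\vv_i\in\cV$ and $\vz_i\in\cZ$. Put $\cI\eqdef\{i:\vz_i\ne0\}$. The parts of
degree zero and one in $\cZ$ give
\begin{equation}\label{eq:parts}
\tF=\sum_{i=1}^N\vv_i^d,\qquad
\mM_\nu=\sum_{i\in\cI}\ve_\nu^*(\vz_i)\,\vv_i^{d-1}.
\end{equation}

\emph{The partition.} Define subspaces $\cB\subseteq\cC\subseteq\CC^\cI$ by
\[
\cB\eqdef\{(\zeta(\vz_i))_{i\in\cI}:\zeta\in\cZ^*\},\qquad
\cC\eqdef\{(\theta(\vh_i))_{i\in\cI}:\theta\in(\cV\oplus\cZ)^*\},
\]
and put $\cY\eqdef\cB^2\cC^{d-3}$. Since $\tT$ has degree at most one in $\cZ$,
it vanishes when two of its arguments lie in $\cZ^*$. This says that
$\tau(\cY\cC)=0$.

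Let $\cI=\bigsqcup_q\cI_q$ be the partition defined by $\St(\cY)$, and let a
subscript $q$ denote restriction to $\cI_q$. The space
$\cY_q=\cB_q^2\cC_q^{d-3}$, extended by zero, lies in $\cY$. Hence
\begin{equation}\label{eq:isotropy}
\tau(\cB_q^2\cC_q^{d-2})=0.
\end{equation}
Put $m_q\eqdef\dim\cB_q$ and $x_q\eqdef\dim\cC_q-m_q$. The definition of $\cI$
gives $m_q\ge1$. The stabilizer of each partial product $\cB_q^2\cC_q^\ell$,
with $0\le\ell\le d-3$, is contained in $\St(\cY_q)$ and so has dimension one.
Repeated use of Theorem~\ref{thm:kneser} therefore gives
$\dim\cY_q\ge2m_q-1+(d-3)(m_q+x_q-1)$. By \eqref{eq:orth}, we obtain
\begin{equation}\label{eq:size}
|\cI_q|\ge\dim\cY_q+\dim\cC_q\ge d\,m_q+(d-2)(x_q-1).
\end{equation}

\emph{The spaces attached to a part.} Fix $q$, choose a complement
$\cC_q=\cB_q\oplus\cD$, and write
\[
(\xi(\vv_i))_{i\in\cI_q}=\beta(\xi)+\delta(\xi),\qquad
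\xi\in\cV^*,\ \beta(\xi)\in\cB_q,\ \delta(\xi)\in\cD.
\]
The linear map $\delta:\cV^*\to\cD$ is surjective, so
$\cX_q\eqdef(\ker\delta)^\perp\subseteq\cV$ has dimension $x_q$. For
$\vb\in\cB_q$, put $\mM_{\vb}\eqdef\sum_{i\in\cI_q}b_i\vv_i^{d-1}$. These
tensors form a space $\cL_q$ of dimension at most $m_q$. By
\eqref{eq:isotropy}, we have
\begin{equation}\label{eq:expand}
\mM_{\vb}(\xi)=\tau\bigl(\vb\,\delta(\xi)^{d-1}\bigr),\qquad
\sum_{i\in\cI_q}\xi(\vv_i)^d
=\tau\bigl(\delta(\xi)^d\bigr)+d\,\tau\bigl(\beta(\xi)\delta(\xi)^{d-1}\bigr).
\end{equation}
A form that factors through $\delta$ lies in a symmetric power of $\cX_q$.
Expanding $\beta(\xi)$ in a basis of $\cB_q$ shows that the last term in
\eqref{eq:expand} belongs to $\cV\cL_q$. Thus
\begin{equation}\label{eq:membership}
\cL_q\subseteq\Sym^{d-1}(\cX_q),\qquad
\sum_{i\in\cI_q}\vv_i^d\in\Sym^d(\cX_q)+\cV\cL_q.
\end{equation}
Moreover, \eqref{eq:parts} gives $\cK\subseteq\sum_q\cL_q$.

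\emph{Deficient parts.} Call $q$ \emph{deficient} if
$|\cI_q|<d\dim\cL_q+x_q$, and consider such a part. Since
$|\cI_q|\ge\dim\cC_q>x_q$, we have $\cL_q\ne0$ and hence $x_q\ge1$. Then
\eqref{eq:size} gives
\begin{equation}\label{eq:deficient}
|\cI_q|\ge d\dim\cL_q+x_q-1.
\end{equation}
If $d\ge4$ and $x_q\ge2$, then $(d-2)(x_q-1)\ge x_q$, and $q$ is not deficient.
So $d\ge4$ forces $x_q=1$, and then $\cX_q=\Ess(\cL_q)$.

Let $d=3$, and suppose that $\Ess(\cL_q)\ne\cX_q$. Choose $\xi$ annihilating
$\Ess(\cL_q)$ with $\delta(\xi)\ne0$, and put
$\cB'\eqdef\cB_q\oplus\CC\delta(\xi)$. Polarizing \eqref{eq:expand} gives
$\tau(\vb\,\delta(\xi)\delta(\eta))=\mM_{\vb}(\xi,\eta)=0$ for all
$\vb\in\cB_q$ and $\eta\in\cV^*$. Together with \eqref{eq:isotropy}, this yields
$\tau(\cB_q\cB'\cC_q)=0$.

We claim that $\dim\cB_q\cB'\ge2m_q$. If $\cB_q\cB'$ properly contains
$\cY_q=\cB_q^2$, this follows from $\dim\cY_q\ge2m_q-1$. Otherwise
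$\cB_q\cB'=\cY_q$ has a one-dimensional stabilizer, and the claim follows from
Theorem~\ref{thm:kneser}. Now \eqref{eq:orth} gives $|\cI_q|\ge3m_q+x_q$, so $q$
is not deficient. Hence $\cX_q=\Ess(\cL_q)$ for $d=3$ as well.

\emph{Conclusion.} Number the deficient parts $1,\dots,p$. Let $\cL_0$ be the
sum of the spaces $\cL_q$ of the other parts. Let $\cX_0$ be spanned by their
spaces $\cX_q$ and by the vectors $\vv_i$ with $i\notin\cI$. The terms outside
the deficient parts number at least $d\dim\cL_0+\dim\cX_0$. Adding the bounds
\eqref{eq:deficient} proves (ii). Assertion (i) follows from \eqref{eq:parts}
and \eqref{eq:membership}, and (iii) was proved above.
\end{proof}

We refer to the pairs $(\cX_q,\cL_q)$ with $q\ge1$ as \emph{clusters}.

\section{Direct sums and the two-sided block count}\label{sec:sums}
\subsection{Block notation}
We use the notation of Theorem~\ref{thm:additive}, with
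$\tF_j\in\Sym^d(\cV_j)$ and $\cA_j\eqdef\tF_j+\cV_j\cK_j$. The tensor
$\tT\eqdef\bigoplus_j\tT_j$ is the adjoin of $\tF\eqdef\sum_j\tF_j$ and
$\cK\eqdef\bigoplus_j\cK_j$ on $\cV\eqdef\bigoplus_j\cV_j$. Put
$m\eqdef\dim\cK$ and $\cA\eqdef\tF+\cV\cK$.

Let $\matr p_j$ be the projection onto the block $\cV_j$. For a tensor $\tP$,
let $\tP^{[j]}$ be its image under $\matr p_j$ in all factors. A subspace is
\emph{split} if it is invariant under every $\matr p_j$. The symbols
$\cV_{<j}$, $\cV_{\le j}$, $\cV_{>j}$ and $\cV_{\ge j}$ denote the corresponding
sums of blocks. Functionals on a sum of blocks are extended by zero to $\cV$.

\begin{lemma}[Block equations]\label{lem:blocks}
Let $\tP\in\cA$. Then $\tP^{[j]}\in\cA_j$, and the following hold.
\begin{enumerate}
\item If $\xi$ annihilates $\cV_j$, then $(\xi\ip\tP)^{[j]}\in\cK_j$.
\item If $d=3$, $\xi\in\cV_{<j}^*$ and $\eta\in\cV_{>j}^*$, then
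$(\eta\ip\xi\ip\tP)^{[j]}=0$.
\item If $d\ge4$ and $\xi,\eta$ annihilate $\cV_j$, then
$(\eta\ip\xi\ip\tP)^{[j]}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tensor $\tP$ is a sum of the $\tF_i$ and of products $\vy\mM$ with
$\vy\in\cV_{i'}$ and $\mM\in\cK_i$. Its terms of degree $d$ in $\cV_j$ give the
first assertion. Its terms of degree $d-1$ in $\cV_j$ have $i=j\ne i'$, which
gives (i). No term involves three blocks, which gives (ii). For $d\ge4$, no term
has degree $d-2$ in $\cV_j$, which gives (iii).
\end{proof}

For a subspace $\cX\subseteq\cV$, put
\[
\cX_j^-\eqdef\matr p_j(\cX\cap\cV_{\ge j}),\qquad
\cX_j^+\eqdef\matr p_j(\cX\cap\cV_{\le j}).
\]
These are the successive quotients of two filtrations of $\cX$, so
\begin{equation}\label{eq:filtration}
\sum_j\dim\cX_j^-=\sum_j\dim\cX_j^+=\dim\cX.
\end{equation}
If $\xi\in\cV_j^*$ annihilates $\cX_j^-$, then it vanishes on the kernel of the
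projection $\cX\to\cV_{<j}$. Hence it agrees on $\cX$ with some
$\xi^-\in\cV_{<j}^*$. In the same way, each $\eta\in\cV_j^*$ annihilating
$\cX_j^+$ agrees on $\cX$ with some $\eta^+\in\cV_{>j}^*$.

\subsection{Reduction to split clusters}
For the rest of this section, let $d=3$. The space $\cL$ in
Proposition~\ref{prop:clusters} may be larger than $\cK$. Each additional
dimension costs three terms, and we spend these terms to return to $\cK$.

\begin{proposition}[Split clusters]\label{prop:split}
There are a subspace $\cX\subseteq\cV$ and a finite, possibly empty, family of
split subspaces $\cW_q\subseteq\cV$ with $\dim\cW_q\ge3$, such that the
following hold.
\begin{enumerate}
\item The space $\cA$ meets $\Sym^3(\cX)+\sum_q\Sym^3(\cW_q)$.
\item We have $s(\tT)\ge3m+\dim\cX+\sum_q(\dim\cW_q-1)$.
\item If $\dim(\cX\cap\cV_j)\le1$, then each $\cW_q\cap\cV_j$ is a sum of column
spaces of matrices in $\cK_j$.
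\end{enumerate}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:clusters}, and put $\rho\eqdef\dim\cL-m$. Start with
$\cX\eqdef\cX_0$ and with the list of all clusters. To \emph{absorb} a cluster
$q$ is to replace $\cX$ by $\cX+\cX_q$ and delete $q$ from the list. We keep
track of
\[
\mu\eqdef\dim\cX+\sum_{q\text{ listed}}(\dim\cX_q-1).
\]
Initially $s(\tT)\ge3m+3\rho+\mu$. An absorption raises $\mu$ by at most one,
and it does not raise $\mu$ if $\cX_q\cap\cX\ne0$. We proceed in three rounds,
each of which raises $\mu$ by at most $\rho$. This will prove (ii).

\emph{First round.} Choose $\mQ_1,\dots,\mQ_\rho\in\bigcup_{q\ge0}\cL_q$ whose
classes form a basis of $\cL/\cK$. Absorb at most $\rho$ clusters so that these
matrices lie in $\Sym^2(\cX)$. Denote the resulting space $\cX$ by $\cX'$. Then
$\cL\subseteq\cK+\Sym^2(\cX')$.

\emph{Second round.} Put $\cX''\eqdef0$ and $\cL''\eqdef0$. Repeat the following
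moves until neither applies.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a listed cluster has $\cX_q\cap\cX\ne0$, absorb it.
\item If a listed cluster has $\cX_q\cap\cX=0$ and
$\cL_q\not\subseteq\cK+\cL''$, absorb it, add $\cX_q$ to $\cX''$, and add
$\cL_q$ to $\cL''$.
\end{enumerate}
Move (b) enlarges $\cK+\cL''$ inside $\cL$, so it occurs at most $\rho$ times.
Throughout, we have $\cX'\cap\cX''=0$, $\cX'+\cX''\subseteq\cX$ and
$\cL''\subseteq\Sym^2(\cX'')$. At the end, every listed cluster satisfies
$\cX_q\cap\cX=0$ and $\cL_q\subseteq\cK+\cL''$.

Fix a listed cluster and a matrix $\mM\in\cL_q$. Modulo $\cK$, it is congruent
to some $\mM'\in\Sym^2(\cX')$ and to some $\mM''\in\Sym^2(\cX'')$. The column
spaces $\cU,\cU',\cU''$ of these three symmetric matrices are linearly
independent. Hence their pairwise differences have column spaces
$\cU\oplus\cU'$, $\cU\oplus\cU''$ and $\cU'\oplus\cU''$. The differences lie in
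$\cK$ and are block diagonal, so these three sums are split. Their pairwise
intersections $\cU,\cU',\cU''$ are therefore split as well.

Suppose that $\dim(\cX\cap\cV_j)\le1$. Then one of $\cU'\cap\cV_j$ and
$\cU''\cap\cV_j$ is zero, say the first. Hence
$\cU\cap\cV_j=\matr p_j(\cU\oplus\cU')$ is the column space of
$(\mM-\mM')^{[j]}\in\cK_j$. Summing over $\mM\in\cL_q$ shows that
$\cX_q=\Ess(\cL_q)$ is split and has the property in (iii). This property
persists when $\cX$ is enlarged.

\emph{Third round.} At this point, $\tF$ is congruent modulo $\cV\cL$ to an
element of $\Sym^3(\cX)$ plus a tensor $\tH_q\in\Sym^3(\cX_q)$ for each listed
cluster. If $\dim\cX_q=1$, then $\tH_q\in\cV\cL$, and we delete $q$. If
$\dim\cX_q=2$, Lemma~\ref{lem:binary} gives $\tH_q\equiv\vh^3$ modulo $\cV\cL$;
we delete $q$ and add $\vh$ to $\cX$. Neither operation raises $\mu$.

Finally, the term in $\cV\cL$ is congruent modulo $\cV\cK$ to a sum
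$\sum_{\nu=1}^\rho\vy_\nu\mQ_\nu$. After adding $\vy_1,\dots,\vy_\rho$ to $\cX$,
this sum lies in $\Sym^3(\cX)$. Taking the spaces $\cX_q$ still listed as the
$\cW_q$ proves (i).
\end{proof}

\subsection{A local obstruction}
The next lemma concerns a single block, and annihilators are taken in
$\cV_j^*$.

\begin{lemma}[Two-sided local obstruction]\label{lem:local}
Let $\tG\in\cA_j$ and $\cY^-,\cY^+\subseteq\cV_j$. Suppose that
$\xi\ip\tG\in\cK_j$ whenever $\xi$ annihilates $\cY^-$ or $\cY^+$.
\begin{enumerate}
\item We have $\cY^-\cap\cY^+\ne0$.
\item If also $\eta\ip\xi\ip\tG=0$ for all $\xi\in(\cY^-)^\perp$ and
$\eta\in(\cY^+)^\perp$, then $\dim\cY^-+\dim\cY^+\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\cY^-\cap\cY^+=0$, the two annihilators span $\cV_j^*$. Then
\eqref{eq:euler} gives $\tG\in\cV_j\cK_j$, so $0\in\cA_j$. This contradiction
proves (i).

Suppose that (ii) fails. By (i) and symmetry, we may assume that
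$\cY^-=\CC\vu_1\subseteq\cY^+$ and $\dim\cY^+\le2$. Since $\tG$ is not a cube,
we have $\dim\cV_j\ge2$. Extend $\vu_1$ to a basis with
$\cY^+\subseteq\cW\eqdef\Span\{\vu_1,\vu_2\}$, and write $\partial_a$ for the
derivative with respect to $\vu_a$. By hypothesis, we have
$\partial_a\tG\in\cK_j$ for $a\ge2$, and $\partial_a\partial_b\tG=0$ for $a\ge2$
and $b\ge3$. The latter equations give
\[
\tG=\tH+\vy\vu_1^2,\qquad
\tH\in\Sym^3(\cW),\quad \vy\in\Span\{\vu_b:b\ge3\}.
\]
If $\vy\ne0$, a derivative $\partial_b\tG$ with $b\ge3$ shows that
$\vu_1^2\in\cK_j$. Thus $\tH\in\cA_j$ in either case.

Put $\mQ\eqdef\partial_2\tH=\partial_2\tG\in\cK_j\cap\Sym^2(\cW)$. If $\mQ$ has
rank two, Lemma~\ref{lem:binary} puts a cube in $\cA_j$. Otherwise $\mQ=\vw^2$
for some $\vw=\alpha\vu_1+\beta\vu_2$. Integrating gives
\[
\tH=\lambda\vu_1^3+\vw^3/(3\beta)\ \text{ if }\beta\ne0,\qquad
\tH=\lambda\vu_1^3+\vu_2\vw^2\ \text{ if }\beta=0,
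\]
for some $\lambda\in\CC$. Hence $\lambda\vu_1^3\in\cA_j$. Both outcomes
contradict power-freeness.
\end{proof}

\subsection{The block count and conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:additive} for $d=3$]
Take $\cX$ and the $\cW_q$ from Proposition~\ref{prop:split}, and choose
\[
\tP=\tG+\sum_q\tH_q\in\cA,\qquad
\tG\in\Sym^3(\cX),\quad \tH_q\in\Sym^3(\cW_q).
\]
Put $n_{qj}\eqdef\dim(\cW_q\cap\cV_j)$. If $n_{qj}=0$, set
$\omega_{qj}\eqdef0$. Otherwise let $\epsilon_{qj}\in\{0,1,2\}$ count how many of
$\cV_{<j}$ and $\cV_{>j}$ meet $\cW_q$ nontrivially, and set
$\omega_{qj}\eqdef2n_{qj}-2+\epsilon_{qj}$. If $\cW_q$ meets $\ell$ blocks, the
numbers $\epsilon_{qj}$ sum to $2\ell-2$. Hence
$\sum_j\omega_{qj}=2(\dim\cW_q-1)$. Define
\[
\omega_j\eqdef\dim\cX_j^-+\dim\cX_j^++\sum_q\omega_{qj}.
\]
By \eqref{eq:filtration} and Proposition~\ref{prop:split}(ii), we have
$\sum_j\omega_j\le2(s(\tT)-3m)$. It thus suffices to prove that $\omega_j\ge4$
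for every $j$.

Suppose that $\omega_j\le3$. Since $\cX\cap\cV_j\subseteq\cX_j^-\cap\cX_j^+$,
Proposition~\ref{prop:split}(iii) applies to block $j$. Since $\dim\cW_q\ge3$,
each $\cW_q$ that meets $\cV_j$ has \emph{type} $(n_{qj},\epsilon_{qj})$ equal to
$(1,1)$, $(1,2)$ or $(2,1)$. These types contribute $1$, $2$ and $3$ to
$\omega_j$, respectively.

Let $\xi,\eta\in\cV_j^*$ annihilate $\cX_j^-$ and $\cX_j^+$, respectively. In
contractions of $\tG$, we may replace them by $\xi^-$ and $\eta^+$.
Lemma~\ref{lem:blocks}(i) gives
\begin{equation}\label{eq:first}
\xi\ip\tG^{[j]}=(\xi^-\ip\tP)^{[j]}-\sum_q(\xi^-\ip\tH_q)^{[j]}
\in\cK_j+\sum_q\Sym^2(\cW_q\cap\cV_j),
\end{equation}
and the same inclusion holds for $\eta\ip\tG^{[j]}$.
Lemma~\ref{lem:blocks}(ii) gives
\begin{equation}\label{eq:second}
\eta\ip\xi\ip\tG^{[j]}=-\sum_q(\eta^+\ip\xi^-\ip\tH_q)^{[j]}.
\end{equation}
A summand in \eqref{eq:second} vanishes unless the split space $\cW_q$ meets all
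of $\cV_{<j}$, $\cV_j$ and $\cV_{>j}$. So the right-hand side is zero unless
type $(1,2)$ occurs.

\emph{Type $(2,1)$ occurs.} Then only one space $\cW_q$ meets $\cV_j$, and
$\cX_j^-=\cX_j^+=0$. By \eqref{eq:second}, we have $\tG^{[j]}=0$. Hence
$\tP^{[j]}\in\cA_j$ is a cubic in the plane $\cW_q\cap\cV_j$. This plane is a
sum of column spaces of matrices in $\cK_j$, so Lemma~\ref{lem:binary} puts a
cube in $\cA_j$, a contradiction.

\emph{Type $(2,1)$ does not occur.} Then all $n_{qj}\le1$, and
Proposition~\ref{prop:split}(iii) gives
$\Sym^2(\cW_q\cap\cV_j)\subseteq\cK_j$. Thus $\tH_q^{[j]}\in\cV_j\cK_j$ for all
$q$, and $\tG^{[j]}\in\cA_j$. By \eqref{eq:first}, Lemma~\ref{lem:local} applies
to $\tG^{[j]}$ with $\cY^\pm=\cX_j^\pm$. Part (i) gives
$\dim\cX_j^-+\dim\cX_j^+\ge2$, which leaves no room for type $(1,2)$. Therefore
\eqref{eq:second} vanishes, and part (ii) gives $\omega_j\ge4$, a contradiction.
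\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
By Proposition~\ref{prop:imported}(i) and Theorem~\ref{thm:additive}, we have
\[
56k=(3\cdot18+2)k\le s_\CC(\tV_k)\le s_\RR(\tV_k)\le56k.
\]
The CP rank and concision are given by Proposition~\ref{prop:imported}(ii).
\end{proof}

\begin{remark}[Relation to the rank-excess bound]
If the CP rank of a real cubic tensor exceeds its flattening rank by $e\ge1$,
then its gap is at most $9e-3$ \cite[Proposition~3.2]{LiUpper}. The tensor
$\tV_k$ has $e=28k$ and gap $k$, so the linear dependence on $e$ is optimal.
\end{remark}

\section{Generic projection and the quadratic gap}\label{sec:projection}
Let $\tT\in\Sym^3(\cU)$, viewed as a cubic form on $\cE\eqdef\cU^*$. We write
$\tT|_\cH$ for its restriction to a subspace $\cH\subseteq\cE$. A tuple
$\matr X=(\vx_1,\dots,\vx_n)\in\cE^n$ defines a linear map $\cU\to\CC^n$. The
image of $\tT$ under this map is the cubic
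\[
\tT_{\matr X}\in\Sym^3(\CC^n),\qquad
\tT_{\matr X}(\lambda_1,\dots,\lambda_n)
=\tT(\lambda_1\vx_1+\dots+\lambda_n\vx_n).
\]
We show that a short decomposition of a generic $\tT_{\matr X}$ forces an
equally short decomposition of $\tT$ on a subspace of small codimension.

\subsection{Singular points of cubics}
The first lemma adapts the tangent-space argument used in \cite{AKZ,CM} to bound
slice rank.

\begin{lemma}[Tangent spaces of the singular locus]\label{lem:tangent}
Let $\Psi$ be a cubic form on a space $\Gamma$, and let $\pi:\Gamma\to\cE$ be
linear. Put $\Sigma\eqdef\{\vv\in\Gamma:\Psi(\vv,\vv,\cdot)=0\}$. Then $\Psi$
vanishes on a linear subspace $\Theta\subseteq\Gamma$ with
$\dim\pi(\Theta)=\dim\overline{\pi(\Sigma)}$.
\end{lemma}
\begin{proof}
Choose an irreducible component of $\Sigma$, with its reduced structure, whose
image has the largest dimension. Let $\Theta$ be its tangent space at a general
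point $\vv$. Generic smoothness gives the equality of dimensions. For
$\vw\in\Theta$, there is a holomorphic curve
$\vv+\varepsilon\vw+\varepsilon^2\vw'+\cdots$ in $\Sigma$. The coefficients of
$\varepsilon$ and $\varepsilon^2$ in the equations of $\Sigma$ give
\[
\Psi(\vv,\vw,\cdot)=0,\qquad \Psi(\vw,\vw,\cdot)+2\Psi(\vv,\vw',\cdot)=0.
\]
Evaluating the first at $\vw'$ and the second at $\vw$ yields
$\Psi(\vw,\vw,\vw)=0$.
\end{proof}

Now let $\Psi$ be a cubic form on a space $\widetilde\cE$. For a tuple
$\matr P=(\vp_1,\dots,\vp_t)\in\widetilde\cE^{\,t}$, put
\begin{align*}
\Gamma(\matr P)&\eqdef\{\vv\in\widetilde\cE:
\Psi(\vp_a,\vp_b,\vv)=0\text{ for all }a,b\le t\},\\
\Sigma(\matr P)&\eqdef\{\vv\in\Gamma(\matr P):
\Psi(\vv,\vv,\vw)=0\text{ for all }\vw\in\Gamma(\matr P)\}.
\end{align*}
Thus $\Sigma(\matr P)$ is the singular locus of $\Psi$ restricted to the linear
space $\Gamma(\matr P)$.

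\begin{lemma}[Completing the square]\label{lem:square}
Suppose that $\binom{t+2}2>\dim\widetilde\cE$ and that $\Psi$ vanishes on a
linear subspace $\cP$. Then all tuples $(\matr P,\vp_{t+1})$ in a dense Zariski
open subset of $\cP^{t+1}$ satisfy
\[
\vp_{t+1}\in\Sigma(\matr P)+\Span\{\vp_1,\dots,\vp_t\}.
\]
\end{lemma}
\begin{proof}
By the dimension hypothesis, each tuple in $\cP^{t+1}$ satisfies a relation
\begin{equation}\label{eq:relation}
\sum_{a,b=1}^{t+1}S_{ab}\,\Psi(\vp_a,\vp_b,\cdot)=0
\end{equation}
with a nonzero symmetric matrix $\mS$. Let $\Omega$ be the constructible set of
tuples that satisfy such a relation with $S_{t+1,t+1}=1$. The substitution
$\vp_a=\sum_bg_{ab}\vp_b'$, with $g\in\mathrm{GL}_{t+1}$, replaces $\mS$ by
$g^\top\mS g$. The last diagonal entry of this matrix is nonzero for general
$g$. Hence $\Omega$ is dense in every $\mathrm{GL}_{t+1}$-orbit. It is therefore
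dense in $\cP^{t+1}$ and contains a dense open subset.

For a tuple in $\Omega$, put $\vv\eqdef\vp_{t+1}+\sum_{a\le t}S_{a,t+1}\vp_a$.
Then $\vv\in\cP\subseteq\Gamma(\matr P)$. By \eqref{eq:relation}, we have
\[
\Psi(\vv,\vv,\cdot)
=\sum_{a,b\le t}(S_{a,t+1}S_{b,t+1}-S_{ab})\,\Psi(\vp_a,\vp_b,\cdot),
\]
which vanishes on $\Gamma(\matr P)$. Thus $\vv\in\Sigma(\matr P)$.
\end{proof}

\subsection{The projection theorem}
\begin{theorem}[Symmetric rank under generic projection]\label{thm:projection}
Let $\tT\in\Sym^3(\cU)$ and $D\eqdef\dim\cU$. Let $N,\kappa,t,n$ be positive
integers with $t<n$ and
\begin{equation}\label{eq:numerical}
\binom{t+2}2>D+N,\qquad (n-t)(\kappa-t)>tN.
\end{equation}
Suppose that $s(\tT|_\cH)>N$ for every subspace $\cH\subseteq\cE$ with
$\codim\cH<\kappa$. Then $s(\tT_{\matr X})>N$ for all $\matr X$ outside a proper
Zariski closed subset of $\cE^n$.
\end{theorem}
\begin{proof}
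Put $\widetilde\cE\eqdef\cE\oplus\CC^N$, let $\pi$ be its projection onto $\cE$,
and define
\[
\Psi(\vx,\vy)\eqdef\tT(\vx)-\sum_{i=1}^Ny_i^3.
\]
Suppose that $\Psi$ vanishes on a linear subspace $\Theta$. A linear section of
$\Theta\to\pi(\Theta)$ then expresses $\tT|_{\pi(\Theta)}$ as a sum of $N$ cubes.
By hypothesis, this forces $\dim\pi(\Theta)\le D-\kappa$.
Lemma~\ref{lem:tangent} therefore gives
\begin{equation}\label{eq:singular}
\dim\overline{\pi(\Sigma(\matr P))}\le D-\kappa
\qquad\text{for every }\matr P\in\widetilde\cE^{\,t}.
\end{equation}

Let $\cD\subseteq\cE^n$ be the set of tuples $(\vx_1,\dots,\vx_n)$ for which
there is some $\matr P\in\widetilde\cE^{\,t}$ with
\[
\vx_a=\pi(\vp_a)\ \ (a\le t),\qquad
\vx_a\in\pi(\Sigma(\matr P))+\Span\{\vx_1,\dots,\vx_t\}\ \ (a>t).
\]
This set is constructible. The tuple $\matr P$ has $t(D+N)$ parameters. For
fixed $\matr P$, each $\vx_a$ with $a>t$ ranges over a set of dimension at most
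$D-\kappa+t$, by \eqref{eq:singular}. Hence
\[
\dim\overline{\cD}\le t(D+N)+(n-t)(D-\kappa+t)=nD+tN-(n-t)(\kappa-t)<nD.
\]

It remains to show that $s(\tT_{\matr X})\le N$ implies
$\matr X\in\overline{\cD}$. Write
$\tT(\sum_a\lambda_a\vx_a)=\sum_{i=1}^N(\sum_a\lambda_ay_{ai})^3$, and put
$\vy_a\eqdef(y_{a1},\dots,y_{aN})$. Then $\Psi$ vanishes on
$\cP\eqdef\Span\{(\vx_a,\vy_a):a\le n\}$. For a general tuple
$(\vp_1,\dots,\vp_n)\in\cP^n$, Lemma~\ref{lem:square} applies to
$(\vp_1,\dots,\vp_t,\vp_a)$ for every $a>t$. Thus
$(\pi(\vp_1),\dots,\pi(\vp_n))\in\cD$. By continuity, the image of every tuple
in $\cP^n$ lies in $\overline{\cD}$, and $\matr X$ is such an image.
\end{proof}

\subsection{Restrictions of the direct sums and conclusion}
Additivity provides the hypothesis of Theorem~\ref{thm:projection} for $\tV_k$.

\begin{lemma}[Stability under restriction]\label{lem:restriction}
For every subspace $\cH\subseteq(\CC^{27k})^*$, we have
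$s(\tV_k|_\cH)\ge56k-57\codim\cH$.
\end{lemma}
\begin{proof}
Write $(\CC^{27k})^*=\bigoplus_j\cE_j$ according to the $k$ copies. Choose a
complement $\cC$ of $\cH$ spanned by coordinate vectors, so that
$\cC=\bigoplus_j\cC_j$ with $\cC_j\subseteq\cE_j$. Put
$\cJ\eqdef\{j:\cC_j\ne0\}$ and $\cE'\eqdef\bigoplus_{j\notin\cJ}\cE_j$. There is
a linear map $\psi:\cE'\to\cC$ with $\vx+\psi(\vx)\in\cH$ for all $\vx\in\cE'$.
The vectors $\vx$ and $\psi(\vx)$ are supported on disjoint sets of copies, so
\[
\tV_k(\vx)=\tV_k(\vx+\psi(\vx))-\tV_k(\psi(\vx))\qquad(\vx\in\cE').
\]
Applying Theorem~\ref{thm:copies} to the left-hand side gives
\[
56(k-|\cJ|)\le s(\tV_k|_\cH)+\sum_{j\in\cJ}s(\tT_0|_{\cC_j}).
\]
The rank $s(\tT_0|_{\cC_j})$ is at most one if $\dim\cC_j=1$, and it is at most
$56$ in any case. Hence $56+s(\tT_0|_{\cC_j})\le57\dim\cC_j$ for $j\in\cJ$.
Summing over $\cJ$ proves the lemma.
\end{proof}

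\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
The space $\Sym^2(\FF^n)$ has a basis of squares. So every cubic is a sum of
$\binom{n+1}2$ terms of the form $\vy\vw^2$. Since
$6\vy\vw^2=(\vy+\vw)^3+(\vy-\vw)^3-2\vy^3$, its symmetric rank is at most
$3\binom{n+1}2\le2n^2$. This proves the upper bound.

For $27\le n<10^9$, embed $\tV_{\lfloor n/27\rfloor}$ in dimension $n$. Its gap
is at least $n/54>10^{-11}n^2$.

For $n\ge10^9$, put $\ell\eqdef\lfloor n/10^6\rfloor\ge1000$ and
\[
k\eqdef100\ell^2,\quad D\eqdef2700\ell^2,\quad \kappa\eqdef\ell^2,\quad
N\eqdef5543\ell^2,\quad t\eqdef130\ell.
\]
Since $N=56k-57\kappa$, Lemma~\ref{lem:restriction} gives $s(\tV_k|_\cH)>N$
whenever $\codim\cH<\kappa$. The conditions \eqref{eq:numerical} hold because
\begin{gather*}
\binom{t+2}2>8450\ell^2>8243\ell^2=D+N,\\
(n-t)(\kappa-t)>(9\cdot10^5\ell)(0.87\ell^2)>720590\ell^3=tN.
\end{gather*}
Rational points are Zariski dense. Theorem~\ref{thm:projection} therefore gives
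a rational $\matr X$ for which $\tT\eqdef(\tV_k)_{\matr X}\in\Sym^3(\QQ^n)$ has
$s_\CC(\tT)>N$. As a rational projection of $\tV_k$, it also has
$r_\RR(\tT)\le55k=5500\ell^2$. Over either field, we conclude that
\[
\Delta_\FF(\tT)>43\ell^2\ge43\Bigl(\frac n{2\cdot10^6}\Bigr)^2>10^{-11}n^2.
\qedhere
\]
\end{proof}

\section{Tensors of higher order}\label{sec:orders}
\subsection{The additive lower bound}
In order at least four, the clusters are lines, and one filtration suffices.

\begin{proof}[Proof of Theorem~\ref{thm:additive} for $d\ge4$]
Use the block notation of Section~\ref{sec:sums}, apply
Proposition~\ref{prop:clusters}, and put $\rho\eqdef\dim\cL-m$. For $q\ge1$, the
space $\cX_q$ is a line with $\Sym^{d-1}(\cX_q)=\cL_q$. Hence
$\tF\in\Sym^d(\cX_0)+\cV\cL$. Choose
$\mQ_1,\dots,\mQ_\rho\in\bigcup_{q\ge0}\cL_q$ representing a basis of $\cL/\cK$.
Then $\cA$ contains a tensor
\[
\tP\in\Sym^d(\cX_0)+\sum_{\nu=1}^\rho\vy_\nu\mQ_\nu
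\]
for some $\vy_\nu\in\cV$. Let $\cX$ be spanned by $\cX_0$, the vectors
$\vy_\nu$, and the spaces $\Ess(\CC\mQ_\nu)$. Each of the latter is contained in
$\cX_0$ or is a line. Thus $\tP\in\Sym^d(\cX)$ and
$\dim\cX\le\dim\cX_0+2\rho$. Proposition~\ref{prop:clusters}(ii) now gives
$s(\tT)\ge dm+\dim\cX$.

By \eqref{eq:filtration}, it suffices to show that $\dim\cX_j^-\ge2$ for every
$j$. Suppose that $\cX_j^-\subseteq\CC\vu$ with $0\ne\vu\in\cV_j$. Let
$\xi,\eta\in\cV_j^*$ annihilate $\vu$. Replacing them by $\xi^-,\eta^-$ and
applying Lemma~\ref{lem:blocks} gives
\[
\xi\ip\tP^{[j]}\in\cK_j,\qquad \eta\ip\xi\ip\tP^{[j]}=0.
\]
The second condition forces $\tP^{[j]}=\vy\vu^{d-1}$ for some $\vy\in\cV_j$. If
$\vy\in\CC\vu$, then $\tP^{[j]}\in\cA_j$ is a $d$th power. Otherwise the first
condition gives $\vu^{d-1}\in\cK_j$, so $0\in\cA_j$. Both cases contradict
power-freeness.
\end{proof}

\subsection{A rational power-free pair in every order}
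The following construction combines two earlier ideas. Replacing each variable
by a sum of copies is Shitov's cloning \cite{Shitov18}. The congruences
$\va_1^2\equiv\va_2^2\equiv\vc^2$, the resulting simple representative, and the
use of signed selector maps come from the cubic construction in
\cite[Section~4]{Lovitz}.

Fix $d\ge3$. Let $\cV$ have basis $\va_{1,r},\va_{2,r},\vc_r$ for $0\le r\le d$,
and put $\va_i\eqdef\sum_r\va_{i,r}$ and $\vc\eqdef\sum_r\vc_r$. Let
$\vf_0,\dots,\vf_d$ be the standard basis of $\CC^{d+1}$. For
$\sigma\in\{\pm1\}^2$, define $\mS_\sigma:\cV\to\CC^{d+1}$ by
\[
\mS_\sigma\va_{i,r}\eqdef\sigma_i\vf_r,\qquad \mS_\sigma\vc_r\eqdef\vf_r.
\]
Call $\vw\in\cV$ \emph{sparse} if each of the four vectors $\mS_\sigma\vw$ has at
most $d-2$ nonzero coordinates. Put
\begin{gather*}
\cK\eqdef\Span\{\vw^{d-1}:\vw\text{ is rational and sparse}\},\qquad
\tF\eqdef g(\va_1,\vc)+g(\va_2,\vc)+\vc^d,\\
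g(a,c)\eqdef\tfrac{d-1}2\,a^3c^{d-3}-\tfrac{d-3}2\,ac^{d-1}.
\end{gather*}

\begin{lemma}[A simple representative]\label{lem:representative}
We have $\tF-(\va_1+\va_2+\vc)\otimes\vc^{d-1}\in\cV\otimes\cK$.
\end{lemma}
\begin{proof}
We first show that $(\va_i^2-\vc^2)\Sym^{d-3}(\cV)\subseteq\cK$. Every element
of the left-hand side is a combination of products $\vu_1\cdots\vu_{d-1}$ in
which $\vu_1=\va_{i,r}-\vc_r$, $\vu_2=\va_{i,r'}+\vc_{r'}$, and the remaining
factors are basis vectors. By polarization, such a product is a combination of
the powers $(\pm\vu_1\pm\dots\pm\vu_{d-1})^{d-1}$. Each $\mS_\sigma$ kills
$\vu_1$ or $\vu_2$, and it sends every factor to a multiple of a basis vector.
Hence the vectors $\pm\vu_1\pm\dots\pm\vu_{d-1}$ are sparse, and the inclusion
follows.

Differentiation gives
\[
\partial_ag=d\,c^{d-1}+\tfrac{3(d-1)}2(a^2-c^2)c^{d-3},\qquad
\partial_cg=\tfrac{(d-1)(d-3)}2(a^2-c^2)\,ac^{d-4},
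\]
where the second expression is zero for $d=3$. By \eqref{eq:euler}, we obtain
$g(\va_i,\vc)\in\va_i\otimes\vc^{d-1}+\cV\otimes\cK$ for $i=1,2$.
\end{proof}

\begin{lemma}[Power exclusion]\label{lem:exclusion}
The pair $(\tF,\cK)$ is power-free.
\end{lemma}
\begin{proof}
Suppose that $\tF-\vh^d\in\cV\cK$. Put $\vf\eqdef\sum_r\vf_r$ and
$\lambda_\sigma\eqdef1+\sigma_1+\sigma_2\ne0$. Since $g(\pm1,1)=\pm1$, the image
of $\tF$ under $\mS_\sigma$ is $\lambda_\sigma\vf^d$. By sparsity, each monomial
occurring in the image of $\cV\cK$ involves at most $d-1$ distinct variables.
So $(\mS_\sigma\vh)^d$ and $\lambda_\sigma\vf^d$ have the same coefficients on
the squarefree monomials.

Writing $\mS_\sigma\vh=\sum_ry_r\vf_r$, we obtain
$\prod_{r\ne r'}y_r=\lambda_\sigma$ for every $r'$. The $y_r$ are therefore
nonzero and equal. Thus $\mS_\sigma\vh=\mu_\sigma\vf$ with
$\mu_\sigma^d=\lambda_\sigma$. The identity
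$\mS_{++}+\mS_{--}=\mS_{+-}+\mS_{-+}$ now gives
\[
\mu_{++}=\mu_{+-}+\mu_{-+}-\mu_{--},\qquad
\mu_{++}^d=3,\quad \mu_{+-}^d=\mu_{-+}^d=1,\quad \mu_{--}^d=-1.
\]
Hence $\QQ(\mu_{++})$ is a subfield of a cyclotomic field, and so it is normal
over $\QQ$. By Eisenstein's criterion, it is isomorphic to the real field
$\QQ(\sqrt[d]3)$. This field is not normal, because $x^d-3$ has nonreal roots
for $d\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Choose a basis $\vw_1^{d-1},\dots,\vw_m^{d-1}$ of $\cK$ with rational $\vw_\nu$,
and let $\tT$ be the adjoin \eqref{eq:adjoin}. By
Lemma~\ref{lem:representative}, there are rational vectors $\vy_\nu$ with
\[
\tF=(\va_1+\va_2+\vc)\otimes\vc^{d-1}+\sum_\nu\vy_\nu\otimes\vw_\nu^{d-1}.
\]
Each tensor $d\,\ve_\nu\vw_\nu^{d-1}$ is a sum of $d$ simple tensors. One of them
is $\ve_\nu\otimes\vw_\nu^{d-1}$, which merges with
$\vy_\nu\otimes\vw_\nu^{d-1}$. Hence $r_\FF(\tT^{\oplus k})\le(dm+1)k$. On the
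other hand, Lemma~\ref{lem:exclusion} and Theorem~\ref{thm:additive} give
$s_\FF(\tT^{\oplus k})\ge(dm+2)k$.
\end{proof}

\section{Conclusion}
Both ranks of Lovitz's tensor are additive over any number of copies, and the
largest Comon rank gap of a cubic tensor in dimension $n$ is $\Theta(n^2)$ over
$\RR$ and $\CC$. We have not optimized the constant in
Theorem~\ref{thm:quadratic}, and its proof does not exhibit the projection
explicitly. In higher order our lower bound is only linear in the dimension,
because Lemmas~\ref{lem:tangent} and~\ref{lem:square} are specific to cubics.

\begin{problem}
For fixed $d\ge4$, does the largest Comon rank gap on $\Sym^d(\FF^n)$ have order
$n^{d-1}$?
\end{problem}

\end{document}
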